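\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{mathrsfs}

\def\P{\mathsf{P}}
\def\A{\mathscr{A}}
\def\Pow{\mathfrak{P}}
\def\Set{\mathbf{Set}}
\def\HA{\mathbf{HA}}
\def\op{\mathrm{op}}
\def\id{\mathrm{id}}
\def\tr{\mathit{tr}}
\def\limp{\Rightarrow}
\def\cle{\preccurlyeq}
\def\bigmeet{\bigcurlywedge}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[Completeness of implicative algebras]
  {Completeness of implicative algebras:\\ a proof with a single powerset}
\author{Claude}
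\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Miquel's theorem that every $\Set$-based
  tripos comes from an implicative algebra, by building the algebra
  directly on the powerset of the set of propositions.
\end{abstract}
\maketitle

\section{Introduction}

Implicative algebras were introduced by Miquel~\cite{Miq20a} as a
common algebraic basis for forcing and realizability. Each of them
gives rise to a $\Set$-based tripos, and Miquel showed
in~\cite{Miq20b} that, up to isomorphism, there are no other
$\Set$-based triposes. This paper gives a simpler proof of that result,
in the following form:

\begin{theorem}\label{th:Main}
  Let $\P$ be any $\Set$-based tripos, with a generic predicate over a
  set~$\Sigma$. Then $\P$ is isomorphic to the tripos induced by an
  implicative algebra, whose underlying lattice can be taken to be
  $(\Pow(\Sigma),{\supseteq})$.
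\end{theorem}

The proof in~\cite{Miq20b} first represents implication and universal
quantification by operations on~$\Sigma$ and establishes a series of
laws for these operations. It then builds a kind of graph model. Its
\emph{atoms} are finite lists of subsets of~$\Sigma$ followed by an
element of~$\Sigma$; they carry an inductively defined preorder and a
recursively defined conversion map to~$\Sigma$. The algebra consists of
the upwards closed sets of atoms, and the logical structure is
transferred to it through the conversion map. Cohen, Miquey and
Tate~\cite{CMT21} factor this construction through evidenced frames.
Van den Berg and Bri\"et~\cite[Remark~5.12]{BB23} give a version of it
for an arrow algebra~$A$, which has the carrier
$\Pow(\Pow(A)^+\times A)$ and again uses a conversion map.

Our observation is that the atoms can be dispensed with. The tripos
already provides a map $(s,\xi)\mapsto s\cdot\xi$ from
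$\Pow(\Sigma)\times\Sigma$ to~$\Sigma$, meaning `if all members of~$s$
hold, then so does~$\xi$'. This map cannot be injective, but it does
not have to be. For $a,b\subseteq\Sigma$ we simply put
$$a\to b~:=~\{s\cdot\xi~:~a\subseteq s\subseteq\Sigma,~\xi\in b\}\,,$$
and we take as separator the set of subsets of~$\Sigma$ over which the
generic predicate is true. Moreover, we never represent quantification
by an operation on~$\Sigma$, so there are no laws to prove about such
an operation. The whole verification rests on one adjunction
(Lemma~\ref{l:Forall}).

Several ingredients come from earlier work. The plan of making the
algebra a new set of propositions, the use of reverse inclusion, and
the idea of ranging over supersets of the antecedent are
from~\cite{Miq20b}. The predicate~$T$ of Section~\ref{ss:T} is the one
from which fibrewise quantification is defined in~\cite{HJP80,Pit81};
its existential analogue serves as a generic predicate
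in~\cite[\S4]{FS21}. The formula for $a\to b$ has the shape of
Krivine's implication between falsity values~\cite{Kri09,Str13}, if one
reads elements of~$\Sigma$ as stacks, subsets of~$\Sigma$ as terms and
membership as the pole. In~\cite{Miq20a}, an implication of this shape
is put on the powerset of an already given classical implicative
algebra.

The proof below uses nothing beyond the definitions, which we now
recall.

\subsection{Triposes over $\Set$}
Let $\HA$ be the category of Heyting algebras. Heyting implication is
written~$\limp$, to keep it apart from the operation~$\to$ of an
implicative algebra. Both associate to the right.

\begin{definition}[\cite{HJP80,Miq20b}]
  A functor $\P:\Set^{\op}\to\HA$ is a \emph{$\Set$-based tripos} if:
  \begin{enumerate}
  \item For every $f:X\to Y$, the monotone map $\P f:\P Y\to\P X$ has a
    left adjoint $\exists f$ and a right adjoint $\forall f$.
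  \item (Beck-Chevalley.) Whenever $g_1\circ f_1=g_2\circ f_2$ is a
    pullback square of sets, we have
    $\forall f_1\circ\P f_2=\P g_1\circ\forall g_2$, and likewise
    for~$\exists$.
  \item There are a set $\Sigma$ and a \emph{generic predicate}
    $\tr\in\P\Sigma$ such that, for every set~$X$, each $p\in\P X$
    equals $\P\sigma(\tr)$ for some $\sigma:X\to\Sigma$.
  \end{enumerate}
\end{definition}

An \emph{isomorphism} of triposes is a natural isomorphism of functors.
It is enough that its components be order isomorphisms, because the
Heyting operations are determined by the order.

\subsection{Implicative algebras and their triposes}\label{ss:ImpAlg}
Following~\cite{Miq20a}:
\begin{itemize}
\item An \emph{implicative structure} $(\A,{\cle},{\to})$ consists of a
  complete lattice and a binary operation~$\to$ on it, antitone in its
  first argument and monotone in its second, such that
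  $a\to\bigmeet_{b\in B}b=\bigmeet_{b\in B}(a\to b)$ for all $a\in\A$
  and $B\subseteq\A$.
\item A \emph{separator} is an upwards closed set $S\subseteq\A$ that
  is closed under modus ponens (from $a\in S$ and $(a\to b)\in S$
  follows $b\in S$) and contains
  $$\mathbf{K}:=\bigmeet_{a,b\in\A}(a\to b\to a)\,,\qquad
  \mathbf{S}:=\bigmeet_{a,b,c\in\A}
  \bigl((a\to b\to c)\to(a\to b)\to a\to c\bigr)\,.$$
\item An \emph{implicative algebra} is an implicative structure with a
  chosen separator.
\end{itemize}
The tripos $\P_{\A}$ \emph{induced} by an implicative algebra sends a
set~$X$ to the poset reflection of the preorder on $\A^X$ given by
$$a\vdash_X b\qquad\text{iff}\qquad
\bigmeet_{x\in X}(a_x\to b_x)\in S\,,$$
and it acts on maps by precomposition.

\section{Working inside a $\Set$-based tripos}

Fix a tripos $\P$ and a generic predicate $\tr\in\P\Sigma$. This
section contains only standard tripos reasoning, as
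in~\cite{HJP80,Pit81}.

\subsection{Reindexing predicates}

\begin{notation}
  Given $p\in\P Y$ and a map $u:X\to Y$, $x\mapsto u_x$, we write
  $p(u_x)$ for the predicate $\P u(p)\in\P X$, and we display the index
  set in brackets. Thus
  $$p(u_x)\le q(v_x)\qquad[x\in X]$$
  stands for the \emph{single} inequality $\P u(p)\le\P v(q)$ in
  $\P X$, and not for one inequality per element of~$X$. When the
  bracket has several variables, as in $[x\in X,~\xi\in a_x]$, the
  index set is the set of all tuples that satisfy the listed
  conditions.
\end{notation}

Since $\P$ is a functor into $\HA$, applying $\P h$ (for $h:Z\to X$) to
an expression built from such predicates with $\top$, $\land$
and~$\limp$ amounts to replacing $x$ by $h(z)$ throughout. We call this
\emph{reindexing} along~$h$.

\begin{fact}\label{f:Reindex}
  Reindexing along any map preserves inequalities and equalities.
  Reindexing along a surjection also reflects them.
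\end{fact}

\begin{proof}
  The map $\P h$ is monotone. If $h$ is surjective, the axiom of choice
  gives a map $k$ with $h\circ k=\id$, and $\P k$ is a monotone left
  inverse of $\P h$.
\end{proof}

\subsection{Quantifying over a subset of $\Sigma$}\label{ss:T}
Let $\A:=\Pow(\Sigma)$ and
$E:=\{(s,\xi)\in\A\times\Sigma:\xi\in s\}$, with projections
$e:E\to\A$ and $e':E\to\Sigma$. We define
$$T~:=~\forall e\bigl(\P e'(\tr)\bigr)~\in~\P\A\,.$$
Informally, $T(s)$ says that all members of~$s$ are true. The next
lemma is all we shall use about~$T$.

\begin{lemma}\label{l:Forall}
  For every set $X$, every $a\in\A^X$ and every $p\in\P X$:
  $$p(x)\le T(a_x)\quad[x\in X]\qquad\text{iff}\qquad
  p(x)\le\tr(\xi)\quad[x\in X,~\xi\in a_x]\,.$$
\end{lemma}

\begin{proof}
  The set $\{(x,\xi):x\in X,~\xi\in a_x\}$, with the maps
  $\pi(x,\xi):=x$ and $g(x,\xi):=(a_x,\xi)$, is the pullback of
  $a:X\to\A$ and $e:E\to\A$. By Beck-Chevalley,
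  $\P a(T)=\forall\pi\bigl(\P(e'\circ g)(\tr)\bigr)$. By adjunction,
  $p\le\P a(T)$ is therefore equivalent to
  $\P\pi(p)\le\P(e'\circ g)(\tr)$.
\end{proof}

\begin{corollary}\label{c:T}
  We have:
  \begin{enumerate}
  \item $T(\{\xi\})=\tr(\xi)\quad[\xi\in\Sigma]$;
  \item $T(s)\le T(a)\quad[a,s\in\A,~s\supseteq a]$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  (1)~For the family $(\{\xi\})_{\xi\in\Sigma}$, the lemma says that
  the two sides have the same lower bounds in $\P\Sigma$.

  (2)~From $T(s)\le T(s)$ $[s\in\A]$, the lemma gives
  $T(s)\le\tr(\xi)$ $[s\in\A,~\xi\in s]$. Reindexing yields
  $T(s)\le\tr(\xi)$ $[a,s\in\A,~s\supseteq a,~\xi\in a]$, and we
  conclude by the lemma again.
\end{proof}

\section{Building the implicative algebra}

We now equip $\A=\Pow(\Sigma)$ with an implication and a separator, and
check that $T$ turns them into implication and truth in~$\P$.

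\subsection{Defining the implication}
Since $\tr$ is generic, there is a map $\A\times\Sigma\to\Sigma$,
written $(s,\xi)\mapsto s\cdot\xi$, such that
\begin{equation}\label{e:Push}
  \tr(s\cdot\xi)~=~T(s)\limp\tr(\xi)\qquad[s\in\A,~\xi\in\Sigma]\,.
\end{equation}
We fix such a map, and for $a,b\in\A$ we let
$$a\cle b\quad\text{iff}\quad a\supseteq b\,,\qquad\qquad
a\to b~:=~\{s\cdot\xi~:~s\in\A,~s\supseteq a,~\xi\in b\}\,.$$

\begin{proposition}
  $(\A,{\cle},{\to})$ is an implicative structure, in which meets are
  unions.
\end{proposition}

\begin{proof}
  A powerset under reverse inclusion is a complete lattice with
  $\bigmeet=\bigcup$. By its definition, the set $a\to b$ shrinks when
  $a$ grows or $b$ shrinks, and
  $a\to\bigcup B=\bigcup_{b\in B}(a\to b)$ for every $B\subseteq\A$,
  including $B=\varnothing$.
\end{proof}

\begin{proposition}\label{p:Imp}
  $T(a\to b)~=~T(a)\limp T(b)\quad[a,b\in\A]$.
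\end{proposition}

\begin{proof}
  For every $p\in\P(\A\times\A)$ we have:
  $$\begin{array}{l@{\quad}l@{\qquad}l@{\qquad}l}
    &p(a,b)\le T(a\to b)&[a,b\in\A]\\[3pt]
    \text{iff}&p(a,b)\le\tr(\theta)&[a,b\in\A,~\theta\in(a\to b)]
    &\text{(Lemma~\ref{l:Forall})}\\[3pt]
    \text{iff}&p(a,b)\le\tr(s\cdot\xi)
    &[a,b,s\in\A,~s\supseteq a,~\xi\in b]
    &\text{(Fact~\ref{f:Reindex})}\\[3pt]
    \text{iff}&p(a,b)\land T(s)\le\tr(\xi)
    &[a,b,s\in\A,~s\supseteq a,~\xi\in b]
    &\text{(by~\eqref{e:Push})}\\[3pt]
    \text{iff}&p(a,b)\land T(a)\le\tr(\xi)&[a,b\in\A,~\xi\in b]
    &(*)\\[3pt]
    \text{iff}&p(a,b)\land T(a)\le T(b)&[a,b\in\A]
    &\text{(Lemma~\ref{l:Forall})}
  \end{array}$$
  Here Fact~\ref{f:Reindex} is applied to the map
  $(a,b,s,\xi)\mapsto(a,b,s\cdot\xi)$, which is surjective by the
  definition of $a\to b$. In step~$(*)$, we go downwards by
  substituting $a$ for~$s$. We go upwards by reindexing along the map
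  that forgets~$s$ and using $T(s)\le T(a)$, from
  Corollary~\ref{c:T}~(2).
  Hence $T(a\to b)$ and $T(a)\limp T(b)$ have the same lower bounds.
\end{proof}

\subsection{Defining the separator}
Let $S$ be the set of those $a\subseteq\Sigma$ such that the
restriction of~$\tr$ to~$a$ is the top element of the Heyting algebra
over the set~$a$:
$$S~:=~\bigl\{a\in\A~:~\tr(\xi)=\top~~[\xi\in a]\bigr\}\,.$$

\begin{proposition}\label{p:Truth}
  For every set $X$ and every $a\in\A^X$:
  $$\bigmeet_{x\in X}a_x\in S\qquad\text{iff}\qquad
  T(a_x)=\top\quad[x\in X]\,.$$
\end{proposition}

\begin{proof}
  The left-hand side means $\top\le\tr(\xi)$
  $[\xi\in\bigcup_{x\in X}a_x]$. By Fact~\ref{f:Reindex} for the
  surjection $(x,\xi)\mapsto\xi$, this is equivalent to
  $\top\le\tr(\xi)$ $[x\in X,~\xi\in a_x]$. Now apply
  Lemma~\ref{l:Forall} with $p=\top$.
\end{proof}

\begin{proposition}\label{p:Sep}
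  $(\A,{\cle},{\to},S)$ is an implicative algebra.
\end{proposition}

\begin{proof}
  \emph{Upward closure.}\quad If $a\in S$ and $a\cle b$, reindexing
  along the inclusion $b\subseteq a$ gives $b\in S$.
  \smallbreak\noindent
  \emph{Modus ponens.}\quad Suppose that $a$ and $a\to b$ are in~$S$.
  By Propositions~\ref{p:Truth} and~\ref{p:Imp}, we have $T(a)=\top$
  and $(T(a)\limp T(b))=\top$ over a one-point index set. So
  $T(b)=\top$ there, and $b\in S$.
  \smallbreak\noindent
  \emph{Combinators.}\quad By Proposition~\ref{p:Imp},
  $$T(a\to b\to a)~=~\bigl(T(a)\limp T(b)\limp T(a)\bigr)~=~\top
  \qquad[a,b\in\A]\,,$$
  so $\mathbf{K}\in S$ by Proposition~\ref{p:Truth} with $X=\A^2$. The
  same argument with $X=\A^3$ gives $\mathbf{S}\in S$, since
  $(p\limp q\limp r)\limp(p\limp q)\limp p\limp r$ equals $\top$ in
  every Heyting algebra.
\end{proof}

\subsection{Obtaining the isomorphism}

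\begin{proof}[Proof of Theorem~\ref{th:Main}]
  For each set $X$, define $\rho_X:\A^X\to\P X$ by
  $\rho_X(a):=\P a(T)$. These maps are natural in~$X$ because $\P$ is a
  functor. By Propositions~\ref{p:Truth} and~\ref{p:Imp},
  $$a\vdash_X b\qquad\text{iff}\qquad
  \bigl(T(a_x)\limp T(b_x)\bigr)=\top\quad[x\in X]
  \qquad\text{iff}\qquad\rho_X(a)\le\rho_X(b)\,.$$
  Each $p\in\P X$ is of the form $\P\sigma(\tr)$, and then
  $p=\rho_X\bigl((\{\sigma_x\})_{x\in X}\bigr)$ by
  Corollary~\ref{c:T}~(1). So $\rho_X$ is surjective. The maps $\rho_X$
  therefore induce order isomorphisms $\P_{\A}X\to\P X$, naturally
  in~$X$.
\end{proof}

\begin{remarks}
  (1)~The proof makes no use of $\exists$, $\lor$ or~$\bot$, and it
  invokes the Beck-Chevalley condition only in Lemma~\ref{l:Forall}.

  (2)~As in~\cite{Miq20b}, we assume the axiom of choice. It enters
  only through the second half of Fact~\ref{f:Reindex}. Without choice,
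  the proof thus still applies to the triposes in which reindexing
  along surjections reflects the order, called \emph{regular}
  in~\cite{FS21}. This condition is also necessary, because the meet of
  a family depends only on its set of values.
\end{remarks}

\subsection{The Boolean case}
An implicative algebra is called \emph{classical} if its separator
contains $\bigmeet_{a,b\in\A}(((a\to b)\to a)\to a)$.

\begin{corollary}
  If every $\P X$ is a Boolean algebra, then the implicative algebra
  $(\A,{\cle},{\to},S)$ constructed above is classical.
\end{corollary}

\begin{proof}
  Argue as for $\mathbf{K}$ in Proposition~\ref{p:Sep}, using Peirce's
  law in $\P(\A^2)$.
\end{proof}

By~\cite{Miq20a}, the tripos of any classical implicative algebra is
isomorphic to the tripos of an abstract Krivine structure. So we also
recover the corollary of~\cite{Miq20b} that, up to isomorphism, all
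Boolean $\Set$-based triposes come from such structures.

\end{document}
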